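\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lG}{\ell_{\mathcal G}}
\newcommand{\lP}{\ell_{\mathcal P}}

\begin{document}

\title{Mutual Information in Semi-martingale Channels\\
from a Single Supermartingale Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiao, Venkat and Weissman expressed the mutual information across a
semi-martingale channel with feedback as a causal estimation loss, unifying
the classical Gaussian and Poisson formulas. We give a short, self-contained
proof of their theorem. It rests on one consequence of It\^o's formula and
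Fatou's lemma: a ratio of exponential likelihoods has mean at most one. One
use of this inequality bounds the density of the output law from above, and a
second use shows that the bound is attained. The proof needs no Girsanov
theorem, Novikov-type criterion, martingale representation, or uniqueness
theorem for martingale problems. It also removes the local uniqueness and
logarithmic integrability hypotheses, and replaces the almost sure bound on
the input by a bound in the mean.
\end{abstract}

\section{Introduction}

A message $\alpha$ and an observation $Y$ with joint law $P$ have mutual
information
\begin{equation}\label{eq:mi}
I(\alpha;Y)=\E_P\ln\frac{dP}{d(P_\alpha\otimes P_Y)},
\end{equation}
provided that the density exists. When $Y$ is observed in continuous time,
this quantity is often the error of an optimal filter. Duncan~\cite{Duncan}
showed that in white Gaussian noise it is the accumulated causal error under
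the loss $\lG(x,y)=\frac12(x-y)^2$, and Kadota, Zakai and Ziv~\cite{KZZ}
allowed feedback. For the Poisson channel, studied by
Kabanov~\cite{Kabanov}, the appropriate loss is $\lP(x,y)=x\ln(x/y)-x+y$; see
\cite[Thm.~19.11]{LS}. Grigelionis~\cite{Grigelionis} treated locally
infinitely divisible processes. Jiao, Venkat and Weissman~\cite{JVW}
introduced semi-martingale channels, in which the message and the past output
control both a drift and the jump intensities. Their main result
\cite[Thm.~1]{JVW} identifies the mutual information with the sum of the two
losses.

The classical plan of proof, which we keep, is to compute the likelihood of
the output with and without knowledge of the message, and to divide. The
difficulty is to show that the two candidate exponentials really are the
likelihoods. We first recall how this has been done.

\subsubsection{Change of measure}
In \cite{JVW}, each exponential is shown to be a uniformly integrable
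martingale by a criterion of Kabanov, Liptser and Shiryaev~\cite{KLS}.
Girsanov's theorem for semi-martingales gives the characteristics of the
tilted law, and an assumed local uniqueness property identifies that law. A
theorem on reduction of filtrations links the two computations.

\subsubsection{Representation theorems}
One can instead establish absolute continuity first and then represent the
density. For Brownian noise this is the route of F\"ollmer~\cite{Follmer} and
Lehec~\cite{Lehec}, which uses Girsanov's theorem and martingale
representation. L\'eonard~\cite{Leonard} simplified the theory, jumps
included, by using duality in Hilbert and Orlicz spaces. His density formula
assumes a uniqueness condition and finite entropy relative to the reference
law. The latter can fail under the hypotheses of \cite{JVW}, for instance for
a deterministic intensity with $\int\lambda<\infty=\int\lambda\ln\lambda$.

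\subsubsection{Direct factorization}
Without a Brownian component, the likelihood can be factored jump by jump.
Gorle and Weissman~\cite{GW} recently used this for finite-state processes
observed through a discrete channel at Poisson times.

\medskip
The present argument goes as follows. Write $L$ for the candidate density of a
law $S$ with respect to a pure-noise law $R$.
\begin{enumerate}
\item For any other exponential $L'$, Fatou's lemma gives $\E_S[L'/L]\le1$.
\item A positive smooth product function of the increments is, after
normalization, such an $L'$. Hence $dS/dR\le L$.
\item The same inequality under $R$ says that $L$ has mass at most one. Hence
$dS/dR=L$.
\end{enumerate}

The ingredients have well-known sources. The first item is the usual
exponential supermartingale bound. The identity in the second is Doob's
$h$-transform~\cite{Doob}; explicit drifts for cylinder functions appear in
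\cite{Lehec}, and testing a law against solutions of the backward equation is
a device of Stroock and Varadhan~\cite{SV}. Replacing the input by its filter
is the innovations idea~\cite{Kailath}. The likelihood formula itself is also
known~\cite{KLS,JS}. Our contribution is to derive it from one-sided
inequalities alone, an arrangement we have not seen elsewhere, so that the
whole theorem follows from elementary stochastic calculus.

Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:main} states
the results. Section~\ref{sec:proofs} contains the proofs, and
Section~\ref{sec:conclusion} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semi-martingales with finitely many jumps}

Fix $T<\infty$, $\gamma>0$ and a finite measure $\nu$ on
$\bR_0=\bR\setminus\{0\}$, and put $m(ds,dz)=\gamma\,ds\,\nu(dz)$. We show in
Section~\ref{sec:channel} that the hypotheses of \cite{JVW} force $\nu$ to be
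finite.

Let $(\alpha,Y)$ be the coordinates on $A\times D$. Here $A$ is an arbitrary
measurable space, and $D$ consists of the c\`adl\`ag paths on $[0,T]$ that
start at $0$ and have finitely many jumps. Set $\cF^Y_t=\sigma(Y_s:s\le t)$
and $\cF_t=\sigma(\alpha)\vee\cF_t^Y$. Predictability refers to $(\cF_t)$,
and stochastic calculus under a given law takes place in the usual
augmentation. Let $\mu$ be the measure with a unit atom at each jump
$(s,\Delta Y_s)$, and let $X_t=Y_t-\sum_{s\le t}\Delta Y_s$. Integrals
$\int_0^t$ against $\mu$ or $m$ are over $(0,t]\times\bR_0$.

Consider pairs $\theta=(b,h)$ of predictable functions $b_s\in\bR$ and
$h_{s,z}\in[0,\infty)$, and define
\[
K^\theta_t=\int_0^t b_s^2\,ds+\int_0^t h\,dm .
\]

\begin{definition}
A law $S$ on $A\times D$ \emph{has rates} $\theta=(b,h)$ if, under $S$,
$K^\theta_T<\infty$ almost surely, $W_t=X_t-\int_0^tb_s\,ds$ is a continuous
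local martingale with quadratic variation $t$, and $\mu$ has compensator
$h\,dm$.
\end{definition}

Besides It\^o's formula, we use two basic properties of stochastic integrals;
see \cite[Ch.~II, \S1]{JS} and \cite[Ch.~IV]{Protter}.
\begin{itemize}
\item \emph{Compensation.} If $\mu$ has compensator $h\,dm$, then
$\E\int H\,d\mu=\E\int Hh\,dm$ for predictable $H\ge0$. If $H$ is predictable
and $\int_0^T|H|h\,dm<\infty$ a.s., then $\int_0^tH\,(d\mu-h\,dm)$ is a local
martingale.
\item \emph{Consistency.} An It\^o integral computed under one law is a
version of the integral under any absolutely continuous law. Two integrands
that coincide on an event have a.s.\ equal integrals on that event.
\end{itemize}

\subsection{The reference L\'evy process}

Let $P_0$ be the law on $D$ of a standard Brownian motion plus an independent
compound Poisson process with L\'evy measure $\gamma\nu$, and write $\E_0$ for
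its expectation. For any law $\pi$ on $A$, the product $\pi\otimes P_0$ has
rates $(0,1)$.

Call $f:\bR\to\bR$ a \emph{test function} if it is smooth, $\inf f>0$, and $f$
and each of its derivatives are bounded. Then $v(r,y)=\E_0f(y+Y_r)$ satisfies
$v\ge\inf f$, is of class $C^{1,2}$ with $v$ and $\partial_yv$ bounded, and
solves Kolmogorov's equation
\begin{equation}\label{eq:kolm}
\partial_rv=\tfrac12\partial_y^2v
+\gamma\int_{\bR_0}\big[v(r,y+z)-v(r,y)\big]\,\nu(dz).
\end{equation}
To see this, take expectations in It\^o's formula for $f(y+Y_r)$, and move the
derivatives and translations in $y$ outside $\E_0$.

\subsection{Semi-martingale channels}\label{sec:channel}

An encoder consists of jointly measurable functions $\beta_s(\alpha,Y^{s-})$
and $\lambda_{s,z}(\alpha,Y^{s-})\ge0$ of the message and the strict past of
the output. Such functions are predictable. At signal-to-noise ratio $\gamma$,
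the output of the channel of \cite{JVW} is
\begin{equation}\label{eq:channel}
\begin{split}
Y_t={}&\sqrt\gamma\int_0^t\beta_s\,ds+W_t
+\int_0^t z\one_{\{|z|<1\}}(\lambda-1)\,dm\\
&+\int_0^t z\one_{\{|z|<1\}}(d\mu-\lambda\,dm)
+\int_0^t z\one_{\{|z|\ge1\}}\,d\mu .
\end{split}
\end{equation}
Here $W$ is a Brownian motion and $\mu$ has compensator $\lambda\,dm$, in a
filtration for which $\alpha$ is known at time $0$. We need only the following
conditions.

\begin{assumption}\label{ass}
$\nu(\bR_0)<\infty$, $\;\E\int_0^T\beta_s^2\,ds<\infty$, and
$\;\E\int_0^T\!\int_{\bR_0}\lambda_{s,z}\,\nu(dz)\,ds<\infty$.
\end{assumption}

These conditions follow from Assumption~1 of \cite{JVW}. Its item 4 contains
our third condition. Its item 3 requires a constant $V$ with
\begin{equation}\label{eq:V}
\int_0^T\beta_s^2\,ds
+\int_0^T\!\!\int_{\bR_0}\big(1-\sqrt{\lambda_{s,z}}\big)^2\nu(dz)\,ds\le V
\quad\text{a.s.},
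\end{equation}
which gives our second. The first follows because
$1\le2(1-\sqrt\lambda)^2+2\lambda$, so that
\[
T\,\nu(\bR_0)\le2V+2\,\E\int_0^T\!\!\int_{\bR_0}\lambda_{s,z}\,\nu(dz)\,ds<\infty .
\]

Under Assumption~\ref{ass} there are finitely many jumps, and
\eqref{eq:channel} reduces to
\[
Y_t=\sqrt\gamma\int_0^t\beta_s\,ds+W_t+\sum_{s\le t}\Delta Y_s-ct,
\qquad c=\gamma\int_{|z|<1}z\,\nu(dz).
\]
We replace $Y_t$ by $Y_t+ct$, which changes neither the information nor the
filtration. Both $W$ and $\lambda$ are adapted to $(\alpha,Y)$. Hence the
joint law $P$ of $(\alpha,Y)$ on $A\times D$ has rates
$(\sqrt\gamma\beta,\lambda)$.

The causal estimates of the input are
\[
\hat\beta_s=\E_P[\beta_s\mid\cF^Y_{s-}],\qquad
\hat\lambda_{s,z}=\E_P[\lambda_{s,z}\mid\cF^Y_{s-}],
\]
defined for almost every $s$ and $m$-almost every $(s,z)$. As usual, we take
finite versions that are predictable functions of $Y$ alone and jointly
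measurable in $z$ (the predictable projections).

\section{Main results}\label{sec:main}

\subsection{The mutual information}

We use the conventions $0\ln(0/y)=0$ for $y\ge0$ and $x\ln(x/0)=\infty$ for
$x>0$.

\begin{theorem}\label{thm:mi}
Under Assumption~\ref{ass}, the following identity holds in $[0,\infty]$:
\begin{equation}\label{eq:main}
I(\alpha;Y^T)=\gamma\left[\int_0^T\E\,\lG(\beta_s,\hat\beta_s)\,ds
+\int_0^T\!\!\int_{\bR_0}\E\,\lP(\lambda_{s,z},\hat\lambda_{s,z})\,\nu(dz)\,ds\right].
\end{equation}
\end{theorem}

By Section~\ref{sec:channel}, this contains \cite[Thm.~1]{JVW}. That theorem
further assumes $(\tau_n)$-uniqueness, the bound \eqref{eq:V}, and
integrability of $\lambda|\ln(\lambda/\hat\lambda)|$. The case $T=\infty$ is
covered too, since both sides of \eqref{eq:main} are then the increasing
limits of their finite-horizon values (for the left side,
see~\cite{Pinsker}).

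\subsection{The likelihood}

Under any law that has rates, and for any pair $\theta=(b,h)$ with
$K_T^\theta<\infty$ a.s., define
\begin{equation}\label{eq:L}
L^\theta_t=\exp\left(\int_0^tb_s\,dX_s-\frac12\int_0^tb_s^2\,ds
+\int_0^t(1-h)\,dm\right)
\prod_{s\le t:\,\Delta Y_s\ne0}h_{s,\Delta Y_s}.
\end{equation}
The product is finite and may vanish. Note that $L^{(0,1)}\equiv1$.

\begin{theorem}\label{thm:lik}
Let $S$ have rates $\theta$, let $\pi$ be the law of $\alpha$ under $S$, and
put $R=\pi\otimes P_0$. Then $S\ll R$, and $dS/dR=L_T^\theta$ holds
$S$-almost surely.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We start with the inequality, deduce Theorem~\ref{thm:lik} from it, and apply
that theorem to the two measures in \eqref{eq:mi}.

\begin{lemma}\label{lem:one}
Let $S$ have rates $\theta=(b,h)$, and let $\theta'=(b',h')$ satisfy
$K_T^{\theta'}<\infty$ $S$-a.s. Then $L_T^\theta>0$ $S$-a.s., and
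\[
\E_S\big[L_T^{\theta'}/L_T^\theta\,\big|\,\alpha\big]\le1 .
\]
\end{lemma}

\begin{IEEEproof}
By compensation, $\mu$ has a.s.\ no atom in $\{h=0\}$, so $L^\theta>0$. Let
$\rho=h'/h$ on $\{h>0\}$ and $\rho=1$ elsewhere. Substituting $dX=dW+b\,ds$
in \eqref{eq:L} gives
\begin{equation}\label{eq:Z}
Z_t:=\frac{L_t^{\theta'}}{L_t^\theta}
=\exp\left(\int_0^t(b'-b)\,dW-\frac12\int_0^t(b'-b)^2ds
-\int_0^t(h'-h)\,dm\right)
\prod_{s\le t:\,\Delta Y_s\ne0}\rho_{s,\Delta Y_s}.
\end{equation}
Since $h'-h=(\rho-1)h+h'\one_{\{h=0\}}$, It\^o's formula yields
\[
Z_t+\int_0^tZ_-\,h'\one_{\{h=0\}}\,dm
=1+\int_0^tZ_-(b'-b)\,dW+\int_0^tZ_-(\rho-1)(d\mu-h\,dm).
\]
The right side is a local martingale, because $Z$ has bounded paths and
$|\rho-1|h\le h+h'$. It dominates $Z\ge0$, so by Fatou's lemma it is a
supermartingale. It starts at $1$, and $\alpha$ is $\cF_0$-measurable, which
proves the claim.
\end{IEEEproof}

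\begin{IEEEproof}[Proof of Theorem~\ref{thm:lik}]
Write $L=L_T^\theta$.

\emph{Step 1: products of test functions are exponentials.}
Take a partition $0=t_0<\dots<t_n=T$ and test functions $f_1,\dots,f_n$. Put
\[
F=\prod_{k=1}^nf_k(Y_{t_k}-Y_{t_{k-1}}),\qquad v_k(r,y)=\E_0f_k(y+Y_r).
\]
For $t\in(t_{k-1},t_k]$, with $r=t_k-t$ and $y=Y_{t-}-Y_{t_{k-1}}$, define
\[
b'_t=\frac{\partial_yv_k(r,y)}{v_k(r,y)},\qquad
h'_{t,z}=\frac{v_k(r,y+z)}{v_k(r,y)} .
\]
The pair $\theta'=(b',h')$ is predictable and bounded. On $[t_{k-1},t_k]$,
consider $U_t=v_k(t_k-t,\,Y_t-Y_{t_{k-1}})$ under $S$. At a jump, $U$ is
multiplied by $h'_{t,\Delta Y_t}$. Between jumps, It\^o's formula and
\eqref{eq:kolm} give
\[
d\ln U_t=b'_t\,dX_t-\tfrac12(b'_t)^2\,dt
+\gamma\int_{\bR_0}(1-h'_{t,z})\,\nu(dz)\,dt .
\]
Comparing with \eqref{eq:L}, we find
\[
\frac{L^{\theta'}_{t_k}}{L^{\theta'}_{t_{k-1}}}
=\frac{U_{t_k}}{U_{t_{k-1}}}
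=\frac{f_k(Y_{t_k}-Y_{t_{k-1}})}{\E_0f_k(Y_{t_k}-Y_{t_{k-1}})} .
\]
The increments are independent under $P_0$, so $L_T^{\theta'}=F/\E_0F$.

\emph{Step 2: the density is at most $L$.}
By Step 1 and Lemma~\ref{lem:one}, every measurable $B\subset A$ satisfies
\[
\E_S\big[\one_B(\alpha)F/L\big]\le\pi(B)\,\E_0F=\E_R\big[\one_B(\alpha)F\big].
\]
Taking $F=1$ shows that the measure $L^{-1}S$ is finite. Indicators of
intervals are bounded pointwise limits of test functions. Hence
$L^{-1}S\le R$ on the sets
$\{\alpha\in B,\ Y_{t_k}-Y_{t_{k-1}}\in J_k\text{ for all }k\}$, where the
$J_k$ are intervals, and on their finite disjoint unions. The sets on which
the inequality holds form a monotone class. It therefore holds on
$\sigma(\alpha,Y_{t_1},\dots,Y_{t_n})$ for each partition. These
$\sigma$-fields together form an algebra generating $\cF_T$, so it holds on
$\cF_T$. As $0<L<\infty$ $S$-a.s., we conclude that $S\ll R$ and that
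$p=dS/dR$ satisfies $p\le L$ $S$-a.s.

\emph{Step 3: equality.}
We truncate, since $K_T^\theta$ need not be finite under $R$. Let $\theta^j$
equal $\theta$ at the times $t$ when $K_t^\theta\le j$, and $(0,0)$ at other
times. The process $K^\theta$ is adapted, nondecreasing and left-continuous.
Thus $\theta^j$ is predictable and $K_T^{\theta^j}\le j$ on every path. By
consistency, $L_T^{\theta^j}=L$ $S$-a.s.\ on $\{K_T^\theta\le j\}$.
Lemma~\ref{lem:one}, applied to $R$ with its rates $(0,1)$, now gives
\[
\E_S\big[L/p\,;\,K_T^\theta\le j\big]
\le\E_S\big[L_T^{\theta^j}/p\big]\le\E_RL_T^{\theta^j}\le1 .
\]
Letting $j\to\infty$, we obtain $\E_S[L/p]\le1$. Since $L/p\ge1$ by Step 2, it
follows that $L=p$ $S$-a.s.
\end{IEEEproof}

From now on, $\theta=(b,\lambda)=(\sqrt\gamma\beta,\lambda)$ and
$\hat\theta=(\hat b,\hat\lambda)=(\sqrt\gamma\hat\beta,\hat\lambda)$.

\begin{lemma}\label{lem:filter}
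Under Assumption~\ref{ass}, the law $Q=P_\alpha\otimes P_Y$ has rates
$\hat\theta$.
\end{lemma}

\begin{IEEEproof}
Functions of $Y$ have the same law under $P$ and $Q$. So $X$ has quadratic
variation $t$ under $Q$, and Jensen's inequality gives
$\E_QK_T^{\hat\theta}=\E_PK_T^{\hat\theta}\le\E_PK_T^\theta<\infty$. For
$s<t$, $G\in\cF_s^Y$ and Borel $\Gamma\subset\bR_0$, Fubini's theorem and the
tower property give
\begin{align*}
\E_P\big[\one_G(X_t-X_s)\big]
&=\E_P\Big[\one_G\int_s^tb_u\,du\Big]
 =\E_P\Big[\one_G\int_s^t\hat b_u\,du\Big],\\
\E_P\big[\one_G\,\mu((s,t]\times\Gamma)\big]
&=\E_P\Big[\one_G\int_{(s,t]\times\Gamma}\lambda\,dm\Big]
 =\E_P\Big[\one_G\int_{(s,t]\times\Gamma}\hat\lambda\,dm\Big].
\end{align*}
In each line the outer terms involve only $Y$. They therefore remain equal
under $Q$, where by independence we may replace $G$ by $G\cap\{\alpha\in B\}$.
These sets form a $\pi$-system generating $\cF_s$. Thus $X-\int\hat b\,ds$ is
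a $Q$-martingale, and $\mu$ has $Q$-compensator $\hat\lambda\,dm$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:mi}]
Apply Theorem~\ref{thm:lik} to $P$ and to $Q$, which share the reference law
$R=P_\alpha\otimes P_0$. The density $q=dQ/dR=dP_Y/dP_0$ depends only on $Y$,
so $P(q=0)=Q(q=0)=0$. Hence $P\ll Q$, and by consistency
$dP/dQ=L_T^\theta/L_T^{\hat\theta}$ $P$-a.s. Formula \eqref{eq:Z}, with $S=P$
and $\theta'=\hat\theta$, turns this into
\[
\ln\frac{dP}{dQ}=\int_0^T(b-\hat b)\,dW+\frac12\int_0^T(b-\hat b)^2ds
+\int_0^T\ln\frac{\lambda}{\hat\lambda}\,d\mu
-\int_0^T(\lambda-\hat\lambda)\,dm .
\]
Take expectations under $P$. By Assumption~\ref{ass}, the first term has mean
zero, and the second and fourth are integrable. For the third, apply
compensation separately to the positive and negative parts of the logarithm.
The negative part has finite mean, because
$\lambda\ln^+(\hat\lambda/\lambda)\le\hat\lambda$. Therefore
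\[
I(\alpha;Y^T)=\frac12\,\E\int_0^T(b-\hat b)^2ds
+\E\int_0^T\Big(\lambda\ln\frac\lambda{\hat\lambda}-\lambda+\hat\lambda\Big)dm,
\]
which is \eqref{eq:main}.
\end{IEEEproof}

\section{Concluding remarks}\label{sec:conclusion}

The proof is short because no exponential has to be shown to be a true
martingale. Mass lost through localization, or at times when an intensity
vanishes, only helps the inequality of Lemma~\ref{lem:one}. Equality is
recovered at the end from the fact that $S$ is a probability measure.

This also avoids a faulty step in \cite{JVW}, where the bound \eqref{eq:V} is
passed to the filter by Jensen's inequality in order to verify the martingale
criterion. The conditioning $\sigma$-field varies with time, and the bound
need not pass. Take $\nu=0$, $\gamma=1$, $T=2$, $\alpha$ uniform on $\{1,2\}$
and $\beta_s=\one_{\{\alpha-1<s\le\alpha\}}$, so that \eqref{eq:V} holds with
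$V=1$. The posterior log-odds of $\alpha=1$ are $Y_s-s/2$ for $s\le1$ and
$2Y_1-Y_s+s/2-1$ for $s\ge1$. Near a path that rises steeply just after time
$0$, and much further just after time $1$, the integral
$\int_0^2\hat\beta_s^2\,ds$ is close to $2$. Such neighborhoods have positive
probability, since the law of $Y$ is equivalent to Wiener measure. The
argument above needs only the bound in the mean, which does pass to the
filter.

Finally, finiteness of $\nu$ is what makes \eqref{eq:L} a finite product. We
do not treat L\'evy measures of infinite mass, which the hypotheses of
\cite{JVW} also exclude, as shown in Section~\ref{sec:channel}.

\end{document}
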